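\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_n}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Lm}{L^{p',p}_{\bs a,\bs b}}
\newcommand{\Mb}{\overline M}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Monomial bases of minimal models]
{Deformed $\mathcal W_n$ algebras: Contraction at a root of unity and monomial bases of minimal models}
\author{Claude}
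\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit monomial bases for all representations in the minimal models of the deformed $\W_n$ algebras of $\gl_n$ type, for generic values of the deformation parameter. The bases come from a contraction at a root of unity, under which each of these representations becomes the tensor product of a bosonic Fock space and an integrable $\slh$-module. The same method gives bases of the principal admissible representations with odd denominator for quantum affine algebras of all untwisted types.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FFJMM}, B.~Feigin, E.~Feigin, Jimbo, Miwa and Mukhin studied tensor products of $n$ Fock modules of the quantum toroidal $\gl_1$ algebra. Fix $a_i,b_i\in\Z_{\ge0}$, where $i=1,\dots,n$, and set $p'=\sum_i(a_i+1)$, $p=\sum_i(b_i+1)$. Under the resonance conditions
\begin{equation}\label{res}
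u_i=q_1^{a_i+1}q_3^{b_i+1}u_{i+1},\qquad q_1^{p'}q_3^{p}=1,
\end{equation}
they found an irreducible module with a basis labeled by $n$-tuples of partitions. Up to one free boson, its character is that of a representation in the $(p',p)$ minimal model of the $\W_n$ algebra. They expected a closer relation between the two algebras. It is now known that the generic tensor product is a Verma module over the deformed $\W_n$ algebra of $\gl_n$ type, see \cite{N}, \cite{Oh}. We denote by $\Lm$ the irreducible module of this $\W_n$ algebra with the parameters \eqref{res}.

The basis of partitions diagonalizes a commutative subalgebra. It does not show how the module is generated by the $\W_n$ currents. The Verma module has a basis of ordered monomials in the modes of these currents, and an old problem is to find monomials which form a basis of the irreducible quotient. For the Virasoro algebra this was done for the $(2,2r+1)$ models in \cite{FF1} and for the vacuum module of the Ising model in \cite{AEH}. Bases of a different kind, made of modes of a primary field, are given in \cite{FJMMT}.

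In this paper we solve the problem for the deformed algebra, for all $n$, $p$, $p'$ and all modules, at the generic point of the curve \eqref{res}. The answer is as follows. Let $W_0(z)=1,W_1(z),\dots,W_n(z)$ be the currents, and set
$$
X_i(z)=\sum_{k\in\Z}X_{i,k}z^{-k}=\sum_{j=0}^n(-u_i)^{-j}W_j(z),\qquad A_i=\sum_{j<i}(a_j+1).
$$
Call the mode $X_{i,k}$ resonant if $A_i+k\equiv A_j \pmod{p'}$ for some $j$, and free otherwise. Let $V(\xi)$ be the integrable $\slh$-module with highest weight $\xi=\sum_ib_i\omega_i$, of level $p-n$. Take any basis of $V(\xi)$ made of monomials in the Chevalley generators $f_i$, for example the string basis labeled by the crystal. Replace each $f_i$ by $X_{i+1,-a_i-1}$. Then multiply on the left by all ordered monomials in the negative free modes and in $X_{1,-p'},X_{1,-2p'},\dots$. The result is a basis of $\Lm$, see Theorem \ref{basis thm}.

The reason is that the curve \eqref{res} passes through a point where $q_3=1$ and $q_1$ is a primitive root of unity of order $p'$. There the $\W_n$ algebra is commutative. We divide the free modes by $(q_3-1)^{1/2}$ and the resonant modes by $q_3-1$. In the limit the free modes generate a Heisenberg algebra. The resonant modes, after a quadratic correction, commute with it and generate $\widehat{\gl}_n$, see Theorem \ref{contraction thm}. The module $\Lm$ stays irreducible in the limit and becomes a Fock space tensored with $V(\xi)$, see Theorem \ref{factor thm}. This resembles Steinberg's tensor product theorem, with $V(\xi)$ in the role of the Frobenius twist. For $p=n$ the factor $V(\xi)$ is trivial, and the basis is counted directly by the product side of a Rogers--Ramanujan type identity.

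The contraction is not special to type $A$. We apply it to the quantum affine algebras of all untwisted types, and obtain monomial bases of all principal admissible modules with odd denominator, see Theorem \ref{affine thm}. In type $A$, Gelfand--Tsetlin bases of admissible modules were recently constructed in \cite{BMRT}.

Several ingredients have appeared before. For $p'=n$ there are no free modes, and our limit is the $\gl_n$ version of the limit of \cite{HJKOS}, \cite{Od}, where the deformed $\W_n$ algebra becomes the Lepowsky--Wilson $Z$-algebra. The Poisson algebra at $q_3=1$ is a version of that of \cite{FR}. The separation of free and resonant modes imitates Weinstein's splitting theorem \cite{We}. At the level of characters, the factorization is an easy consequence of the formula of \cite{FKW} and the Weyl--Kac formula, cf. \cite{KW2}. For affine Lie algebras, the reduction of a non-integral block to an integral one is known as an equivalence of categories \cite{Fi}. These results do not provide bases.

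Our method has two limitations. It needs the deformation parameter, and we do not know whether the analogous monomials form bases in the conformal limit. For quantum affine algebras we do not treat even denominators.

The plan of the paper is the following. In Section \ref{alg sec} we recall the deformed $\W_n$ algebra and define the modules $\Lm$. In Section \ref{con sec} we describe the contraction and compute it for the Verma modules. In Section \ref{basis sec} we pass to the irreducible quotients and obtain the bases and the characters. Section \ref{aff sec} deals with quantum affine algebras.

\section{Deformed $\W_n$ algebra}\label{alg sec}
In this section we recall the algebra of \cite{AKOS}, \cite{FF2} in its $\gl_n$ form, following \cite{N} and \cite{Oh}. We fix $n\ge2$.

\subsection{Algebra}
The algebra depends on parameters $q_1,q_3$. We set $\gamma=q_1q_3$. Consider bosons $\beta^i_k$, where $i=1,\dots,n$ and $k\ne0$, whose only non-zero commutators are
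$$
[\beta^i_k,\beta^j_{-k}]=-\frac{(1-q_1^k)(1-q_3^k)}{k}\times
\begin{cases}1&(i=j),\\ 1-\gamma^{-k}&(i>j),\end{cases}
\qquad k>0.
$$
They act on the Fock space with vacuum vector $v$. Set $\Lambda_i(z)=u_i\,{:}\exp(\sum_{k\neq0}\beta^i_kz^{-k}){:}$ and
$$
W_i(z)=\sum_{k\in\Z}W_{i,k}z^{-k}
=\sum_{j_1<\dots<j_i}{:}\Lambda_{j_1}(z)\Lambda_{j_2}(\gamma^{-1}z)\cdots\Lambda_{j_i}(\gamma^{1-i}z){:}\,.
$$
Thus $W_0(z)=1$, and $W_i(z)=0$ for $i>n$. The mode $W_{i,k}$ lowers the degree by $k$. We use the generating polynomials
$$
T_k(y)=\sum_{i=0}^n(-y)^iW_{i,k},\qquad T_0(y)v=\prod_{i=1}^n(1-u_iy)\,v.
$$

Let $G_{ij}(z,w)=g_{ij}(w/z)W_i(z)W_j(w)$, where
$$
g_{ij}(x)=\exp\Big(\sum_{m>0}(1-q_1^m)(1-q_3^m)\frac{\gamma^{m\max(0,i-j)}-\gamma^{mi}}{1-\gamma^m}\,\frac{x^m}m\Big).
$$
The matrix coefficients of $G_{ij}(z,w)$ are rational functions. By \cite[Section 1]{N}, we have
\begin{align}\label{rel}
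G_{ij}(z,w)-G_{ji}(w,z)
={}&\sum_{r=\max(0,j-i)+1}^{j}\theta_{\min(r,i-j+r)}\,
\delta\Big(\frac{w}{\gamma^rz}\Big)\,G_{j-r,i+r}(\gamma^{-r}w,w)\\
&-\big(\text{the same sum with }(i,z)\leftrightarrow(j,w)\big).\notag
\end{align}
Here $\delta(x)=\sum_{m\in\Z}x^m$, the terms on the right are values of the rational functions, and
$$
\theta_s=\frac{(1-q_1)(1-q_3)}{1-\gamma}\prod_{m=1}^{s-1}
\frac{(1-q_1\gamma^m)(1-q_3\gamma^m)}{(1-\gamma^m)(1-\gamma^{m+1})}.
$$

Let $R$ be the ring $\C[q_1^{\pm1},q_3^{\pm1}]$ with $1-\gamma,\dots,1-\gamma^{n-1}$ inverted. A {\it quadratic series} is a possibly infinite $R$-linear combination of products $W_{i,k}W_{j,l}$, where $0\le i,j\le n$, in which $k+l$ is fixed and $l$ is bounded below. On each vector, and on each homogeneous covector, such a series is a finite sum.

\begin{lem}\label{comm lem}
The commutator $[W_{i,k},W_{j,l}]$ equals $q_3-1$ times a quadratic series. Denote by $\{W_{i,k},W_{j,l}\}$ the value of this series at $q_3=1$, read in commuting variables. Then
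\begin{align}\label{poisson}
\{T_k(y),T_l(y')\}={}&\sum_{m\in\Z}
\frac{T_{k-m}(\gamma^my)\,T_{l+m}(\gamma^{-m}y')-T_{k-m}(y')\,T_{l+m}(y)}{1-\gamma^{-m}y'/y}\\
&+\sum_{m\in\Z}\big(T_{k-m}(y)-T_{k-m}(\gamma^my)\big)\,T_{l+m}(\gamma^{\max(0,-m)}y').\notag
\end{align}
\end{lem}
\begin{proof}
Only $\theta_s$ with $s\le n/2$ occur in non-zero terms of \eqref{rel}. These $\theta_s$, and the coefficients of $g_{ij}-1$, lie in $(q_3-1)R$. So for the first statement it is enough to show that the modes of $G_{ab}(\gamma^{-r}w,w)$ are quadratic series when $0<r<b-a$ and $b\le n$. We use induction on $a$ and a standard normal ordering argument, cf. \cite{Od}. The case $a=0$ is clear.

Let $\sum_mG_mx^m$ and $\sum_mG'_mx^m$ be the coefficients of a fixed power of $w$ in $G_{ab}(w/x,w)$ and $G_{ba}(w,w/x)$. By \eqref{rel} and the induction hypothesis, $G_m-G'_m=\sum_cN_c\gamma^{-cm}$. Here $c$ runs over $[-a,-1]\cup[b-a+1,b]$, and each $N_c$ is $q_3-1$ times a quadratic series. Hence the rational function with expansion $\sum_m G_mx^m$ is
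$$
\sum_{m\le0}G_mx^m+\sum_{m>0}G'_mx^m+\sum_cN_c\,\frac{\gamma^{-c}x}{1-\gamma^{-c}x}.
$$
At $x=\gamma^r$ this is a quadratic series, since $0<|r-c|<n$. At $q_3=1$ it becomes a mode of the commutative product $W_a(\gamma^{-r}w)W_b(w)$.

At $q_3=1$ we have $\theta_s/(q_3-1)=-1$. Put $U_r=\delta(\gamma^{-r}w/z)W_{j-r}(z)W_{i+r}(w)$ for $r\in\Z$. Then \eqref{rel} gives
\begin{align*}
\{W_i(z),W_j(w)\}={}&\sum_{m\in\Z}(w/z)^m(1-\gamma^{im})\gamma^{j\max(0,-m)}\,W_i(z)W_j(w)\\
&+\sum_{r\in\Z}({\bf 1}_{r\le j-i}-{\bf 1}_{r\ge0})\,U_r.
\end{align*}
For $j\ge i$ this is read off term by term. For $j<i$ the second sum contains the extra terms $U_{j-i}-U_0$, and they account for the different exponents in $g_{ij}$ and $g_{ji}$. Now take the coefficient of $z^{-k}w^{-l}$, multiply by $(-y)^i(-y')^j$ and sum. For fixed $a=j-r$, $b=i+r$ and $x=\gamma^{-m}y'/y$, the sum over $r$ is $\sum_r({\bf 1}_{r\ge b-a}-{\bf 1}_{r\ge0})x^r=(x^{b-a}-1)/(1-x)$. This gives \eqref{poisson}.
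\end{proof}

\subsection{Verma modules}
Fix $a_i,b_i\in\Z_{\ge0}$ for $i=1,\dots,n$, and let $p'$, $p$, $A_i$ be as in the introduction. Set $B_i=\sum_{j<i}(b_j+1)$. Then $0=A_1<\dots<A_n<p'$. An index $i+1$ with $i=n$ is read as $1$.

Let $\zeta$ be a primitive root of unity of order $p'$. Let $\OO$ be the local ring of $\C[q_1,q_3,u_1,\dots,u_n]$ at the point
\begin{equation}\label{point}
q_1=\zeta,\qquad q_3=1,\qquad u_i=\zeta^{-A_i}.
\end{equation}
Since $p'\ge n$, we have $R\subset\OO$. Let $M=\oplus_{d\ge0}M_d$ be the $\OO$-span of all vectors obtained from $v$ by applying the modes $W_{i,k}$.

Let $D_d$ be the Kac determinant in degree $d$. It is the determinant of the matrix of vacuum expectation values $\langle YY'\rangle$, where $Y$ and $Y'$ run over the ordered monomials of degree $\mp d$ in the positive and the negative modes of $W_1,\dots,W_n$. Let $P(d)$ be the number of $n$-tuples of partitions of total size $d$. Ohkubo \cite{Oh} proved that, up to a unit of $\OO$,
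\begin{equation}\label{kac}
D_d=\prod_{\substack{r,s\ge1\\ rs\le d}}
\Big((1-q_1^s)^n(1-q_3^r)^n\prod_{i\ne j}(u_i-q_1^sq_3^ru_j)\Big)^{P(d-rs)}.
\end{equation}
His parameters are $q=q_1$ and $t=q_3^{-1}$.

\begin{lem}\label{verma lem}
For any order on the negative modes, the ordered monomials applied to $v$ form an $\OO$-basis of $M$. The same holds after an invertible linear change of the modes in each degree. Up to a unit, $D_d$ does not depend on these choices.
\end{lem}
\begin{proof}
The module $M_d$ lies in a graded component of $\OO[\beta^i_{-k}]v$, so it is finitely generated. By Lemma \ref{comm lem}, the modes commute on $M/(q_3-1)M$. Hence the ordered monomials span $M_d$ by Nakayama's lemma. There are $P(d)$ of them, and $M_d$ has rank $P(d)$ because $D_d\neq0$. So they form a basis. The same argument applies to covectors, and the last statement follows.
\end{proof}

\subsection{The modules $\Lm$}
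Let $\tau$ be an indeterminate. Define a homomorphism $\OO\to\C(\tau)$ by
\begin{equation}\label{curve}
q_1=\zeta\tau^{-p},\qquad q_3=\tau^{p'},\qquad u_i=q_1^{-A_i}q_3^{-B_i}.
\end{equation}
The point \eqref{point} corresponds to $\tau=1$. Conditions \eqref{res} hold, and $q_1^xq_3^y=1$ only for $(x,y)\in\Z(p',p)$, as required in \cite{FFJMM}. We have set $u_1=1$, which can be achieved by rescaling the currents. If $p$ and $p'$ are coprime, \eqref{curve} parametrizes the whole curve $q_1^{p'}q_3^p=1$, but we do not need coprimality.

The Verma module $M\otimes_\OO\C(\tau)$ has a unique maximal proper graded submodule, namely the kernel of the pairing above. We denote the irreducible quotient by $\Lm$. All our constructions are defined over $\mathbb Q(\zeta)$, so $\tau$ may also be taken to be any transcendental complex number.

\section{Contraction}\label{con sec}
In this section we show that near the point \eqref{point} the Verma module splits into a Fock space and a Verma module of $\slh$.

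\subsection{A general construction}\label{gen sec}
Let $C$ be a polynomial ring over $\C$ in finitely many variables. Set $S=C[[h]]$ and $\hbar=h^2$. Let $M=\oplus_{d\ge0}M_d$ be a graded $S$-module with $M_0=Sv$. Suppose we are given a set of homogeneous operators on $M$, called generators, with finitely many in each degree. We speak of creation, neutral and annihilation generators according as they raise, preserve or lower the degree.

Suppose that each generator $x$ is declared either {\it free}, with weight $w(x)=1$, or {\it resonant}, with weight $w(x)=2$. Neutral generators are resonant. For a word $J$ in the generators, we write $x_J$ for the product and $w(J)$ for the sum of the weights. We make three assumptions.
\begin{enumerate}
\item[(C1)] The ordered monomials in the creation generators applied to $v$ form a basis of $M$. The neutral generators map $v$ to $\hbar Sv$.
\item[(C2)] For any generators $x,y$ we have $[x,y]=\hbar\sum_Jc_Jx_J$. The sum is homogeneous and finite on each vector, and $c_J\in\C+\hbar S$. Moreover, $c_J\in\hbar S$ if $w(J)<w(x)+w(y)-2$.
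\item[(C3)] The constant terms $c_\emptyset \bmod \hbar$ give a non-degenerate pairing between the free creation and the free annihilation generators of opposite degrees.
\end{enumerate}
Set $\bar x=h^{-w(x)}x$. Let $\Gamma\subset M[h^{-1}]$ be the $S$-span of the vectors $\bar x_Jv$, where $J$ is an ordered word in the creation generators. We call $\Mb=\Gamma/h\Gamma$ the {\it contraction} of $M$.

\begin{prop}\label{gen prop}
\begin{enumerate}
\item[(i)] The operators $\bar x$ preserve $\Gamma$, and hence act on $\Mb$.
\item[(ii)] The free generators act on $\Mb$ as a non-degenerate Heisenberg algebra. We have $\Mb=\F\otimes\Omega$, where $\F$ is its Fock space and $\Omega$ is its vacuum space.
\item[(iii)] A resonant generator acts as $\bar x=Q(x)\otimes1+1\otimes E(x)$, where $Q(x)$ is a normally ordered quadratic expression in the Heisenberg generators with coefficients in $\C$.
\item[(iv)] For resonant $x,y$, the operator $[E(x),E(y)]-\sum_{x'}(c_{x'}\bmod\hbar)E(x')$ is a scalar. Here $x'$ runs over the resonant generators. The ordered monomials in the $E(x)$, for resonant creation generators $x$, applied to $v$ form a $C$-basis of $\Omega$.
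\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi^e$ be the $S$-span of the vectors $h^jx_Jv$ with $j\ge0$ and $j+w(J)\ge e$, where $J$ is any word. Let $\Phi^e_0$ be the span of those with $J$ an ordered word in the creation generators. For (i) it suffices to show that $\Phi^e=\Phi_0^e$.

Take $h^jx_Jv$ with $j+w(J)=e$. Reorder $J$, putting the creation generators on the left and the annihilation generators on the right. By (C1), the reordered vector lies in $\Phi_0^e$. By (C2), each commutator produces terms of $\Phi^e$ with at least two more factors of $h$. Such a term either lies in $\Phi^{e+1}$ or has a word of smaller weight. Induction on $w(J)$ gives $\Phi^e\subset\Phi_0^e+\Phi^{e+1}$.

Next, a word of length at least $N$ which maps $v$ to $M_d$ maps it to $h^{N-d}M_d$. This is trivial for $N\le d$. In general, the reordered word either kills $v$ or contains at least $N-d$ neutral generators. The commutators produce $h^2$ times words of length at least $N-2$, so the claim follows by induction on $N$. Consequently $\Phi^{e'}\cap M_d\subset h^eM_d\subset\Phi_0^e$ for large $e'$. This proves (i).

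By (C2), the following relations hold on $\Mb$. For free $x,y$, the commutator $[\bar x,\bar y]$ is the number $c_\emptyset\bmod\hbar$. For $x$ resonant and $y$ free, it is a $\C$-linear combination of free generators. For resonant $x,y$, it is the sum of $\sum_{x'}(c_{x'}\bmod\hbar)\bar x'$, a scalar, and a quadratic expression in the free generators. The first relation and (C3) give (ii).

For resonant $x$, the map $[\bar x,\cdot\,]$ is a homogeneous derivation of the Heisenberg algebra. It therefore equals $[Q(x),\cdot\,]$ for a unique normally ordered quadratic expression $Q(x)$. The difference $E(x)=\bar x-Q(x)$ commutes with the Heisenberg algebra, which gives (iii). By the third relation, the operator in (iv) acts on the factor $\F$ only. It also commutes with the Heisenberg algebra, so it is a scalar. Finally, $\Omega$ is generated from $v$ by the operators $E(x)$, so the ordered monomials span it. By (C1) their number in each degree is the rank of $\Omega$.
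\end{proof}

Now let $C=\C$. For a graded submodule $N\subset M[h^{-1}]$, let $\overline N\subset\Mb$ be the image of $N\cap\Gamma$.

\begin{lem}\label{limit lem}
The subspace $\overline N$ is stable under all $\bar x$ and has the same graded dimension as $N$. If homogeneous vectors of $\Gamma$ give a basis of $\Mb/\overline N$, then they give a basis of $M[h^{-1}]/N$.
\end{lem}
\begin{proof}
In each degree, $\Gamma/(N\cap\Gamma)$ is a free $\C[[h]]$-module of finite rank. Its special fiber is $\Mb/\overline N$ and its generic fiber is $M[h^{-1}]/N$.
\end{proof}

\subsection{The Poisson bracket at a root of unity}
We return to the $\W_n$ algebra. Set
$$
y_i=\zeta^{A_i},\qquad \Pi(y)=\prod_{i=1}^n(1-y/y_i),\qquad
\Pi_i(y)=\frac{\Pi(y)}{1-y/y_i},\qquad \pi_i=\Pi_i(y_i).
$$
The $y_i$ are distinct, so $\pi_i\ne0$. We take as generators
$$
x_{i,k}=T_k(y_i),\qquad i=1,\dots,n,\quad k\in\Z.
$$
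The polynomial $t_k(y)=T_k(y)-\delta_{k,0}\Pi(y)$ has degree at most $n$ and no constant term. It is therefore determined by its values $t_k(y_i)=x_{i,k}$. We declare $x_{i,k}$ resonant if $\zeta^ky_i=y_j$ for some $j$, that is, if $A_i+k\equiv A_j\pmod{p'}$. In this case we say that it has {\it type} $(i,j)$. The other generators are free.

\begin{lem}\label{linear lem}
Put $\gamma=\zeta$ in \eqref{poisson} and expand the brackets in the variables $x_{i,k}$.
\begin{enumerate}
\item[(i)] The constant term of a bracket vanishes if one of the two generators is resonant. On the free generators, the constant terms form a non-degenerate pairing.
\item[(ii)] If $x_{i,k}$ and $x_{i',l}$ are resonant, of types $(i,j)$ and $(i',j')$, then the linear term of $\{x_{i,k},x_{i',l}\}$ is
$$
\delta_{ij'}\,\pi_i\,x_{i',k+l}-\delta_{ji'}\,\pi_{i'}\,x_{i,k+l}.
$$
\end{enumerate}
\end{lem}
\begin{proof}
A constant term occurs only for $l=-k$ and $m=k$. We may assume $k\ge0$. Setting first $y=y_i$ and then $y'=y_j$, we find that the constant term of $\{x_{i,k},x_{j,-k}\}$ is
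$$
\Pi(\zeta^ky_i)\,\Pi_i(\zeta^{-k}y_j).
$$
It vanishes if $x_{i,k}$ is resonant. If $x_{j,-k}$ is resonant, then $\zeta^{-k}y_j=y_c$ for some $c$. The second factor vanishes for $c\ne i$, and the first for $c=i$. Moreover, $x_{i,k}$ has type $(i,j)$ if and only if $x_{j,-k}$ has type $(j,i)$, so the block of free generators is square. Up to non-zero factors in its rows and columns, it is the Cauchy matrix with entries $(\zeta^ky_i-y_j)^{-1}$. This proves (i).

For (ii), a linear term arises when one factor in \eqref{poisson} is replaced by $\Pi$. The second sum contributes nothing, since there $\Pi$ is evaluated at one of $y_i,y_j,y_{i'},y_{j'}$. The first sum contributes for $m=k$ and $m=-l$:
$$
\frac{\Pi(\zeta^ky)\,t_{k+l}(\zeta^{-k}y')-\Pi(y')\,t_{k+l}(y)}{1-\zeta^{-k}y'/y}
+\frac{t_{k+l}(\zeta^{-l}y)\,\Pi(\zeta^{l}y')-t_{k+l}(y')\,\Pi(y)}{1-\zeta^{l}y'/y}.
$$
Both fractions are polynomials in $y,y'$. At $y=y_i$ the first equals $-\Pi_j(y')x_{i,k+l}$. At $y'=y_{i'}$ the second equals $(y/y_{j'})\Pi_{j'}(y)x_{i',k+l}$. Substituting the remaining variable gives the claim.
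\end{proof}

Let $e_{ij}$ be the matrix units. For $A_i+k\equiv A_j\pmod{p'}$, write
$$
e_{ij}[k]=e_{ij}\otimes t^{(A_i+k-A_j)/p'}\in\gl_n\otimes\C[t^{\pm1}].
$$
Part (ii) says that, for the linearized bracket, the elements $-x_{i,k}/\pi_i$ satisfy the commutation relations of the $e_{ij}[k]$. The Chevalley generators and the central elements of this loop algebra are
$$
e_i=e_{i,i+1}[a_i+1],\qquad f_i=e_{i+1,i}[-a_i-1],\qquad c_l=\sum_{i=1}^ne_{ii}[lp'].
$$

\subsection{Contraction of Verma modules}
Let $C=\C[\kappa,\mu_1,\dots,\mu_n]$. We extend scalars from $\OO$ to $S=C[[h]]$ by
\begin{equation}\label{family}
q_1=\zeta e^{\kappa\hbar},\qquad q_3=e^{\hbar},\qquad u_i=\zeta^{-A_i}e^{\mu_i\hbar}.
\end{equation}
Conditions (C1)--(C3) hold by Lemmas \ref{comm lem}, \ref{verma lem} and \ref{linear lem}. Let $\omega_1,\dots,\omega_n=\omega_0$ be the fundamental weights of $\slh$, and let $\HH=\C[c_{-1},c_{-2},\dots]$.

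\begin{thm}\label{contraction thm}
Specialize $\kappa$ and $\mu_i$ to complex numbers with $\kappa\ne0$. Then
$$
\Mb=\F\otimes\HH\otimes M(\lambda),\qquad
\lambda=\sum_{i=1}^n\ell_i\omega_i,\quad \ell_i=\mu_i-\mu_{i+1}-(a_i+1)\kappa-1.
$$
Here $M(\lambda)$ is the Verma module of $\slh$, and the $c_l$ act on $\HH$ as a non-degenerate Heisenberg algebra. If $x_{i,k}$ has type $(i,j)$, then $-E(x_{i,k})/\pi_i$ acts on $\Omega=\HH\otimes M(\lambda)$ as $e_{ij}[k]$, up to an additive scalar when $k=0$.
\end{thm}
\begin{proof}
By Proposition \ref{gen prop} and Lemma \ref{linear lem}, $\Omega$ is a Verma module over a graded central extension of $\gl_n\otimes\C[t^{\pm1}]$. A $2$-cocycle pairs central elements trivially with commutators. On $\mathfrak{sl}_n\otimes\C[t^{\pm1}]$, it is cohomologous to a multiple of the standard cocycle \cite{Gar}. The coboundary has degree zero, so it only shifts the $e_{ii}[0]$. Hence $\Omega=\HH\otimes M(\lambda)$ for some $\lambda=\sum_i\ell_i\omega_i$, and $[c_l,c_{-l}]=\sigma_l$ for some scalars $\sigma_l$. It remains to find the $\ell_i$ and to show that $\sigma_l\ne0$.

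Let $\nu_s$ be the number of resonant generators among $x_{1,s},\dots,x_{n,s}$. When the generators are rescaled, $D_d$ is divided by $\hbar$ to the power $\sum_{r,s}(n+\nu_s)P(d-rs)$. This is exactly the order of \eqref{kac} in $\hbar$. Therefore the Kac determinant of $\Mb$ is, up to a non-zero constant,
\begin{equation}\label{kac bar}
\overline D_d=\prod_{\substack{r,s\ge1\\ rs\le d}}
\Big(\kappa^{\,n{\bf 1}_{p'\mid s}}
\prod_{\substack{i\ne j\\ A_i+s\equiv A_j}}(\mu_i-\mu_j-s\kappa-r)\Big)^{P(d-rs)}.
\end{equation}
The scalar $\sigma_l$ does not depend on $\mu$, since the commutation relations do not involve the $u_i$. If $\sigma_l=0$ for some $l>0$, then $c_{-l}v$ is singular and $\overline D_{lp'}$ vanishes for all $\mu$. By \eqref{kac bar} this is impossible for $\kappa\ne0$.

Now put $k=a_i+1$ and $j=i+1$. We have $e_if_iv=\ell_iv$. The function
$$
\varphi=\frac{\langle[x_{i,k},x_{j,-k}]\rangle}{(q_3-1)\pi_i\pi_j}\in\OO
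$$
vanishes at the point \eqref{point}. By Proposition \ref{gen prop} (iii), $\ell_i$ differs from $\varphi/\hbar\bmod h$ by a number independent of $\kappa,\mu$. So the dependence of $\ell_i$ on $\kappa,\mu$ is given by the differential of $\varphi|_{q_3=1}$. This restriction is computed from the terms $m=k$ of \eqref{poisson}, with $T_0(y)=\prod_c(1-u_cy)$. Put $d_c=\log(u_cy_c)$ and $\varepsilon=k\log(\zeta/q_1)$. The second sum in \eqref{poisson} is of second order in these variables. To first order, the first sum gives
$$
\varphi|_{q_3=1}\approx\frac{(d_j-\varepsilon)(d_i+\varepsilon)-d_id_j}{-\varepsilon}=d_i-d_j+\varepsilon.
$$
Thus $\ell_i=\mu_i-\mu_j-k\kappa+{\rm const}$. When $\ell_i=0$ the vector $f_iv$ is singular, so $\ell_i$ divides $\overline D_k$. The only factor of $\overline D_k$ with a proportional linear part has $s=k$ and $r=1$. Hence the constant is $-1$.
\end{proof}

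\section{Bases and characters}\label{basis sec}
In this section we specialize
\begin{equation}\label{special}
\kappa=-p/p',\qquad \mu_i=-A_i\kappa-B_i.
\end{equation}
Then \eqref{family} is \eqref{curve} with $\tau=e^{\hbar/p'}$, and $\ell_i=b_i$ for $i=1,\dots,n$. Thus $\lambda$ is the dominant integral weight $\xi=\sum_ib_i\omega_i$. Let $N$ be the maximal proper graded submodule of $M[h^{-1}]$, so that $M[h^{-1}]/N=\Lm\otimes_{\C(\tau)}\C((h))$.

\subsection{Contraction of $\Lm$}

\begin{lem}\label{sing lem}
For each $i=1,\dots,n$ there is a singular vector in $\Gamma$ whose image in $\Mb$ is $f_i^{b_i+1}v$.
\end{lem}
\begin{proof}
Put $r=b_i+1$, $s=a_i+1$, $d=rs$. Let $H$ be the hyperplane $\ell_i=b_i$ in the space of $(\kappa,\mu)$. It contains the point \eqref{special}. We first work over the integrally closed domain $S_H=\C[H][[h]]$, in which $u_i=q_1^sq_3^ru_{i+1}$.

By \eqref{kac} and \eqref{kac bar}, over $S_H$ we have $D_d=0$, and $D_{d'}\ne0$ for $d'<d$. Moreover, $\overline D_d$ has a simple zero along $H$. So at the generic point of $H$, the kernel of the pairing on $\Mb_d$ is spanned by $f_i^rv$. It follows that over the fraction field of $S_H$, the kernel of the pairing in degree $d$ is a line of singular vectors, whose limit at $h=0$ is spanned by $f_i^rv$.

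The operators $\bar x_{j,0}$ preserve this line. Their eigenvalues $\chi_j$ on it are integral over $S_H$, so they lie in $S_H$. Modulo $h$ they are the eigenvalues on $f_i^rv$. Consider the linear system
$$
\bar x_{j,k}w=0\quad(0<k\le d),\qquad \bar x_{j,0}w=\chi_jw,\qquad j=1,\dots,n,
$$
for $w\in\Gamma_d$. It has coefficients in $S_H$ and a non-zero solution, so its maximal minors vanish. Hence it still has a non-zero solution after the specialization \eqref{special}. Choose one with non-zero image $\bar w$ in $\Mb$.

The vector $\bar w$ is killed by the free annihilation generators, so it lies in $\HH\otimes M(\xi)$. It has the same degree and the same eigenvalues of the $e_{jj}[0]$ as $f_i^rv$. The imaginary root has degree $p'\neq0$, so these data determine the affine weight of $\bar w$ to be $\xi-r\alpha_i$. This weight space is spanned by $f_i^rv$.
\end{proof}

\begin{thm}\label{factor thm}
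The contraction of $\Lm$ is irreducible. It is given by
$$
\Mb/\overline N=\F\otimes\HH\otimes V(\xi),
$$
where $V(\xi)$ is the integrable $\slh$-module with highest weight $\xi$.
\end{thm}
\begin{proof}
By Lemma \ref{limit lem}, $\overline N$ is a proper submodule of $\Mb$. Since $\F$ and $\HH$ are Fock spaces of non-degenerate Heisenberg algebras, $\overline N=\F\otimes\HH\otimes N'$ for a proper submodule $N'\subset M(\xi)$. By Lemma \ref{sing lem}, $N'$ contains the vectors $f_i^{b_i+1}v$. They generate the maximal submodule of $M(\xi)$, see \cite[Corollary 10.4]{Kac}.
\end{proof}

The same argument applies to the submodule generated by the $n$ singular vectors of Lemma \ref{sing lem}, and shows that it equals $N$.

\subsection{Monomial bases}
Recall that $X_{i,k}=T_k(u_i^{-1})$. Set $F_i=X_{i+1,-a_i-1}$ and
$$
\CS=\{(i,k)\mid k>0,\ A_i-k\not\equiv A_1,\dots,A_n \ ({\rm mod}\ p')\}\ \cup\ \{(1,lp')\mid l>0\}.
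$$
Fix any total order on $\CS$.

Let $\mathcal I$ be any set of words $(i_1,\dots,i_m)$ such that the vectors $f_{i_1}\cdots f_{i_m}v_\xi$ form a basis of $V(\xi)$. An explicit choice is labeled by the crystal $B(\xi)$. For $b\in B(\xi)$, apply the Kashiwara operator $\tilde e_1$ as many times as possible, say $m_1$ times, then $\tilde e_2$ as many times as possible, say $m_2$ times, and continue cyclically until the highest element is reached. The vectors $f_1^{m_1}f_2^{m_2}\cdots f_n^{m_n}f_1^{m_{n+1}}\cdots v_\xi$ form a basis of $V(\xi)$, see \cite{Li}.

\begin{thm}\label{basis thm}
The vectors
\begin{equation}\label{monomials}
X_{j_1,-k_1}\cdots X_{j_r,-k_r}\,F_{i_1}\cdots F_{i_m}\,v,
\end{equation}
where $r\ge0$, $(j_1,k_1)\le\dots\le(j_r,k_r)$ are elements of $\CS$, and $(i_1,\dots,i_m)\in\mathcal I$, form a basis of $\Lm$.
\end{thm}
\begin{proof}
We may extend scalars to $\C((h))$. For $k\ne0$, the difference $X_{i,k}-x_{i,k}$ is $\hbar$ times a $\C[[h]]$-linear combination of the $x_{j,k}$, and each $x_{j,k}$ maps $\Gamma$ to $h\Gamma$. So $h^{-w(x_{i,k})}X_{i,k}$ preserves $\Gamma$ and acts on $\Mb$ as $\bar x_{i,k}$. By Lemma \ref{limit lem} and Theorem \ref{factor thm}, it suffices to show that the rescaled vectors \eqref{monomials} give a basis of $\F\otimes\HH\otimes V(\xi)$.

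Up to non-zero factors, the rescaled operators act as follows. A free mode acts as a creation operator on $\F$. The modes $X_{1,-lp'}$ and $F_i$ act as
$$
Q\otimes1\otimes1+1\otimes c_{-l}\otimes1+1\otimes1\otimes Y,\qquad
Q'\otimes1\otimes1+1\otimes1\otimes f_i,
$$
where $Y\in\slh$, and $Q,Q',Y$ raise the degree. Expand a monomial \eqref{monomials}. Take the components of least degree in $\F$, and among them the component of greatest degree in $\HH$. It is a non-zero multiple of the tensor product of the corresponding monomial in $\F$, the corresponding monomial in $\HH$, and $f_{i_1}\cdots f_{i_m}v_\xi$. These leading components form a basis, so the theorem follows by triangularity.
\end{proof}

\begin{rem}
The proof applies equally to any basis of $V(\xi)$ made of monomials in negative root vectors. One replaces each root vector by the corresponding linear combination of resonant modes.
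\end{rem}

\begin{rem}
The algebra is symmetric in $q_1$ and $q_3$. For coprime $p,p'$, exchanging $(\bs a,p')$ with $(\bs b,p)$ gives a second basis of the same module. It is built from an integrable module of level $p'-n$.
\end{rem}

\subsection{Characters}
Define a linear function on the root lattice of $\slh$ by $|\alpha_i|=a_i+1$. Let $\widehat W$ be the affine Weyl group, $\rho=\sum_i\omega_i$, and $(q)_\infty=\prod_{k\ge1}(1-q^k)$.

\begin{cor}
The character of $\Lm$ is
$$
\prod_{(i,k)\in\CS}\frac1{1-q^k}\sum_{b\in B(\xi)}q^{|\xi-{\rm wt}\,b|}
=\frac1{(q)_\infty^n}\sum_{w\in\widehat W}(-1)^{\ell(w)}q^{|\xi+\rho-w(\xi+\rho)|}.
$$
\end{cor}
\begin{proof}
The left hand side counts the vectors \eqref{monomials}. The set $\CS$ has $n-\nu_k+{\bf 1}_{p'\mid k}$ elements of degree $k$. The algebra $\slh$ has $\nu_k-{\bf 1}_{p'\mid k}$ positive roots of degree $k$, counted with multiplicity. The equality is now the Weyl--Kac formula.
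\end{proof}

The right hand side is the character of the module $\mathcal M^{p',p}_{\bs a,\bs b}$ of \cite{FFJMM}. For coprime $p,p'$ it is the minimal model character of \cite{FKW} divided by $(q)_\infty$. We have used neither result.

For example, let $n=p=2$, $p'=5$ and $\bs a=(0,3)$. Then $V(\xi)$ is trivial. A basis of $\Lm$ is formed by all ordered monomials in the modes $X_{1,-k}$ with $k\not\equiv4$ and $X_{2,-k}$ with $k\equiv2,3,4\pmod5$. Their generating function is $1/(q)_\infty$ times the Rogers--Ramanujan product $\prod_{k\equiv\pm2\ ({\rm mod}\ 5)}(1-q^k)^{-1}$.

\section{Quantum affine algebras}\label{aff sec}
In this section we apply the construction of Section \ref{gen sec} to admissible modules of quantum affine algebras.

\subsection{Admissible modules}
Let $\g$ be an untwisted affine Lie algebra, with the invariant form normalized so that the shortest real roots have square length $2$. Let $\lambda$ be a principal admissible weight whose level has odd denominator $p'$, see \cite{KW1}. We use the following properties of $\lambda$.

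For every root $\alpha$ we have $p'(\lambda,\alpha)\in\Z$. Call $\alpha$ {\it integral} if $(\lambda,\alpha)\in\Z$. The Cartan subalgebra and the integral root spaces span a subalgebra $\g_\lambda$ isomorphic to $\g$. If $\beta_i$ are its simple roots, then the numbers $b_i=\langle\lambda+\rho,\beta_i^\vee\rangle-1$ are non-negative integers. Let $V(\xi)$ be the integrable $\g_\lambda$-module with $\langle\xi,\beta_i^\vee\rangle=b_i$.

We consider $U_q(\g)$ over $\C(\tau)$, where $q=\tau^{p'}$. Let $L_q(\lambda)$ be the irreducible module with highest vector $v$ such that $K_\alpha v=\tau^{p'(\lambda,\alpha)}v$. Let $E_\alpha,F_\alpha$ be the root vectors of \cite{Be}, where $\alpha$ runs over the positive roots counted with multiplicity. We need three known facts.
\begin{enumerate}
\item[(Q1)] The ordered monomials in $(q-q^{-1})F_\alpha$, $K_i^{\pm1}$, $(q-q^{-1})E_\alpha$ are a basis of a subalgebra over the local ring of $\C[q]$ at $q=1$. This subalgebra is commutative modulo $q-1$, see \cite{BK}, \cite{Gav}.
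\item[(Q2)] For each positive root $\alpha$, the matrix of commutators of the root vectors of weights $\alpha$ and $-\alpha$ is $(K_\alpha-K_\alpha^{-1})/(q-q^{-1})$ times a matrix which is regular and invertible at $q=1$. For real $\alpha$ this is the $U_q(\mathfrak{sl}_2)$ relation, and for imaginary $\alpha$ it is the Heisenberg relation, see \cite{Be}.
\item[(Q3)] The Verma module has a singular vector of weight $\lambda-(b_i+1)\beta_i$ for each $i$. This is a consequence of the Shapovalov determinant formula, see \cite[Chapter 4]{Jo}.
\end{enumerate}

\subsection{Monomial bases}
Let $\mathcal I$ be a set of words such that the vectors $f_{i_1}\cdots f_{i_m}v_\xi$, where the $f_i$ are the Chevalley generators of $\g_\lambda$, form a basis of $V(\xi)$.

\begin{thm}\label{affine thm}
The vectors
$$
F_{\eta_1}\cdots F_{\eta_r}\,F_{\beta_{i_1}}\cdots F_{\beta_{i_m}}\,v,
$$
where $r\ge0$, $\eta_1\le\dots\le\eta_r$ are non-integral positive roots counted with multiplicity, and $(i_1,\dots,i_m)\in\mathcal I$, form a basis of $L_q(\lambda)$.
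\end{thm}
\begin{proof}
Take $C=\C$ and $\tau=\zeta e^{\hbar/p'}$. Then $q=e^\hbar$ and $K_\alpha v=\chi(\alpha)e^{(\lambda,\alpha)\hbar}v$, where $\chi(\alpha)=\zeta^{p'(\lambda,\alpha)}$. Since $p'$ is odd, $\chi(\alpha)^2=1$ if and only if $\alpha$ is integral, and in that case $\chi(\alpha)=1$.

As generators we take $(q-q^{-1})E_\alpha$, $(q-q^{-1})F_\alpha$ and $K_i^{\pm1}-\chi(\alpha_i)^{\pm1}$. A root generator is declared resonant if its root is integral, and free otherwise. Let $M$ be the lattice which they generate from $v$ in the Verma module, graded by height. Conditions (C1) and (C3) follow from (Q1) and (Q2). By (Q1), the commutators have the form required in (C2). A constant term occurs only for opposite weights, and by (Q2) it vanishes modulo $\hbar$ if they are integral. The commutator of two resonant generators has no term linear in the free ones, since a sum of integral weights is integral. So (C2) holds, and $\Mb=\F\otimes\Omega$.

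By Proposition \ref{gen prop}, the operators $E(x)$ for resonant creation generators span a Lie algebra $\n$, and $\Omega$ is freely generated by $v$ over $U(\n)$. The algebra $\n$ has the same weight multiplicities as the negative nilpotent subalgebra $\n_\lambda$ of $\g_\lambda$.

Let $e_i,f_i$ be the operators on $\Omega$ obtained from $E_{\beta_i},F_{\beta_i}$. For $i\ne j$ we have $[e_i,f_j]=0$, because $\beta_i-\beta_j$ is not a root. By the $U_q(\mathfrak{sl}_2)$ relation, $[e_i,f_i]$ acts on the vectors of weight $\lambda-\nu$ in $\Omega$ as $\ell_i-\langle\nu,\beta_i^\vee\rangle$ for some $\ell_i\in\C$. Hence the ideal of Lie relations among the $f_i$ is stable under the ${\rm ad}\,e_j$. It contains no $f_i$, so it lies in the defining ideal of $\n_\lambda$, see \cite[Chapter 1]{Kac}. Thus the subalgebra of $\n$ generated by the $f_i$ maps onto $\n_\lambda$. Comparing dimensions, we get $\n=\n_\lambda$. So $\Omega$ is the Verma module of $\g_\lambda$ with labels $\ell_i$.

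Let $N$ be the maximal submodule of $M[h^{-1}]$. The singular vector of (Q3), suitably normalized, has a non-zero image in $\overline N$. This image is a singular vector in $\Omega$ of weight $\lambda-(b_i+1)\beta_i$. Since $\beta_i$ is simple for $\g_\lambda$, it is a multiple of $f_i^{b_i+1}v$, and so $\ell_i=b_i$. As in Theorem \ref{factor thm}, we conclude that $\Mb/\overline N=\F\otimes V(\xi)$.

Up to non-zero factors, the rescaled $F_\eta$ for non-integral $\eta$ act as the creation operators of $\F$, and $F_{\beta_i}$ acts as $Q\otimes1+1\otimes f_i$. As in Theorem \ref{basis thm}, the components of least degree in $\F$ of our monomials form a basis of $\F\otimes V(\xi)$. The theorem follows from Lemma \ref{limit lem}.
\end{proof}

\end{document}
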